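\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tabularx,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\DP}{\mathbf{DP}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\NEXP}{\mathbf{NEXP}}
\newcommand{\NNEXP}{\mathbf{2NEXP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lt}{lt}
\newcommand{\problem}[3]{\par\medskip\noindent
\begin{tabularx}{\textwidth}{@{}lX}\hline\hline
\multicolumn{2}{@{}l}{#1}\\ \textbf{In:}&#2\\ \textbf{Question:}&#3\\
\hline\hline\end{tabularx}\par\medskip}

\title{Equations over the lamplighter group require doubly exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

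\begin{abstract}
We prove that solvability of systems of equations over the lamplighter group
$\Z_p\wr\Z$ is $\NNEXP$-hard for every prime $p$, and that solvability of single
equations is not in $\NP$. We also show that both problems are undecidable under
an unproved finiteness hypothesis about sparse polynomials over $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a fixed finite generating set. An \emph{equation} over
$G$ has the form $w=1$, where $w$ is a group word in the generators and in
variables $x_1,x_2,\dots$. A \emph{solution} of a system of equations assigns
elements of $G$ to the variables so that every left-hand side becomes trivial.
A subset of $G^m$ is \emph{Diophantine} if it is a coordinate projection of the
solution set of a finite system.

\problem{\textsc{Diophantine problem over $G$} $(\DP(G))$.}
{A finite system of equations over $G$.}{Does the system have a solution in $G$?}

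We write $\DP_{\mathrm{single}}(G)$ for the restriction of this problem to one
equation in any number of variables. This paper is about these two problems for
the lamplighter groups $L_p=\Z_p\wr\Z$, where $p$ is a prime.

\subsection{Equations in wreath products}

Undecidability of $\DP(\Z\wr\Z)$ is due to A.~Myasnikov and N.~Romanovskii
\cite{MR}, and R.~Dong \cite{Dong} found a second proof. M.~Catli and
A.~Myasnikov \cite{CM} extended this to many other wreath products. They single
out $L_2$ as one of the most interesting undecided cases. The decision procedure
for $L_2$ published in \cite{KLM} turned out to be incomplete, see
\cite{BDPW,UWa}.

The classes of equations over $L_2$ that are understood have low complexity.
A.~Ushakov and C.~Weiers \cite{UWe} showed that solving quadratic equations is
$\NP$-complete. A.~Ushakov and Y.~Wang \cite{UWa} gave an algorithm for
one-variable equations, and the revised version of their paper places that
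problem in $\NP$. They leave both $\DP(L_2)$ and $\DP_{\mathrm{single}}(L_2)$
open. We know of no lower bound in the literature for either problem beyond
$\NP$-hardness.

\subsection{Our contribution}

We prove the following for every prime $p$.
\begin{itemize}
\item $\DP(L_p)$ is $\NNEXP$-hard (Theorem \ref{th:main}). Thus any algorithm for
it, even a nondeterministic one, needs doubly exponential time.
\item $\DP_{\mathrm{single}}(L_p)$ is not in $\NP$ (Theorem \ref{th:single}).
In particular, it has no polynomial-time algorithm.
\item Multiplication of positions of the lamplighter is Diophantine if and only if
some infinite set of powers of $p$ is Diophantine, and in that case $\DP(L_p)$ is
undecidable (Theorem \ref{th:criterion}).
\end{itemize}
These three statements are unconditional. We do not settle decidability.
Theorem \ref{th:conditional} shows that even single equations are undecidable
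under an explicit finiteness hypothesis, which we cannot prove.

Equations over $L_p$ are linear in the lamp configurations, so they test Laurent
polynomials at one root at a time. The main new tool is a way to test
\emph{pairs} of points. If $x_1$ and $x_2$ are roots of unity of coprime orders,
then both can be recovered from $x_1x_2$ by raising it to suitable powers, and
these powers can be forced by equations. We apply this to two M\"obius images of a
set of Kummer generators. On these points a single unknown integer can store
doubly exponentially many independent bits.

\subsection{Study of addition and divisibility}

Since $z^u-1$ divides $z^w-1$ exactly when $u\mid w$, equations over $L_p$ express
addition and divisibility of integers. The existential theory of addition, order
and divisibility was proved decidable by A.~Beltyukov \cite{Bel} and L.~Lipshitz
\cite{Lip}. It is in $\NEXP$ by A.~Lechner, J.~Ouaknine and J.~Worrell \cite{LOW},
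and I.~Barros, M.~Cadilhac and G.~P\'erez \cite{BCP} recently proved it
$\NEXP$-hard. Theorem \ref{th:main} shows that the lamplighter group is
exponentially harder than this theory.

We use several known ideas. Section \ref{se:constants} is an order-free version of
the short definitions of large numbers in \cite{LOW,BCP}; recursion with a single
recursive call goes back to M.~Fischer and M.~Rabin \cite{FR}. D.~Plaisted
\cite{Pl} encoded truth values by roots of unity. The degree argument in
Proposition \ref{pr:labels} is of the kind used to bound orders of elements in
Kummer extensions \cite{Ber,Cheng}. Deriving multiplication from scaling by
powers of $p$ follows J.~Denef \cite{Den} and T.~Pheidas \cite{Ph}.

\subsection{Model of computation and data representation}

The prime $p$ is fixed. The size of a system over $L_p$ is the total length of its
words, written without exponents. Time is measured on Turing machines, $\NNEXP$ is
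the union of the classes $\mathrm{NTIME}(2^{2^{n^c}})$, and hardness refers to
polynomial-time many-one reductions.

\subsection{Outline}

Section \ref{se:prelim} fixes notation. Section \ref{se:systems} introduces
parametric systems and translates them into group equations.
Section \ref{se:constants} gives short definitions of large powers of $p$.
Section \ref{se:pairs} shows how to quantify over pairs of points, and
Section \ref{se:kummer} constructs the points. Section \ref{se:hard} proves the
lower bounds. Section \ref{se:undec} treats undecidability.

\section{Preliminaries: the lamplighter group and finite fields}\label{se:prelim}

\subsection{The group}

Let $R=\F_p[z^\pm]$. We realize $L_p$ as the set $\Z\times R$ with the product
$$(\delta_1,f_1)(\delta_2,f_2)=(\delta_1+\delta_2,\ z^{\delta_2}f_1+f_2)$$
and generators $a=(0,1)$ and $t=(1,0)$. Put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
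For $x=(\delta,g)$ we have
\begin{equation}\label{eq:group}
(0,f)^x=(0,z^\delta f)\qquad\text{and}\qquad [x,t]=(0,(z-1)g).
\end{equation}
Hence the centralizer of $a$ is $\{0\}\times R$, and the centralizer of $t$ is
$\langle t\rangle$.

\subsection{Two M\"obius maps}

All finite fields lie in a fixed algebraic closure $\Omega$ of $\F_p$, and $\mu_N$
is the group of $N$th roots of unity in $\Omega$. Fix primes $r_1,r_2$ with
$p<r_1<r_2$, the field $k=\F_{p^{r_1r_2}}$, and elements $\tau_j\in k$ of degree
$r_j$ over $\F_p$. For $j=1,2$ define
$$M_j(y)=\frac{y+\tau_j^p}{y+\tau_j},\qquad \alpha_j(z)=\tau_j^p-\tau_jz,\qquad
\beta(z)=z-1.$$
If $x=M_j(y)$, then $y=\alpha_j(x)/\beta(x)$. Therefore
\begin{equation}\label{eq:frob}
y^{p^i}=\frac{\alpha_j(x)^{p^i}}{\beta(x)^{p^i}}
=\frac{\tau_j^{p^{i+1}}-\tau_j^{p^i}x^{p^i}}{x^{p^i}-1}\qquad(i\ge0).
\end{equation}

\begin{lemma}\label{le:mobius}
Suppose that $r_j$ does not divide $[\F_Q:\F_p]$. Put $N=(Q^{r_j}-1)/(Q-1)$.
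\begin{itemize}
\item[(a)] $M_j(\F_Q)\subseteq\mu_N$, and $\gcd(N,Q-1)$ divides $r_j$.
\item[(b)] For $e\mid Q-1$ the polynomial $\alpha_j^e-\beta^e$ is squarefree and
coprime to $\alpha_j\beta$, and its set of roots is $M_j(\mu_e)$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $\tau_j$ has degree $r_j$ over $\F_Q$, so $\tau_j^p$ is one of its
conjugates over $\F_Q$. For $y\in\F_Q$ the elements $y+\tau_j$ and $y+\tau_j^p$
thus have the same nonzero norm from $\F_{Q^{r_j}}$ to $\F_Q$. This norm is the
$N$th power map. Also $N\equiv r_j\pmod{Q-1}$, which proves (a). For (b), write
$\alpha_j^e-\beta^e=\prod_{y\in\mu_e}(\alpha_j-y\beta)$. The factor indexed by $y$
is linear with root $M_j(y)$, and $\alpha_j,\beta$ are coprime.
\end{proof}

\section{Parametric systems: translation to group equations}\label{se:systems}

Let $n_1,n_2,\dots$ be integer \emph{parameters}. A \emph{term} is an expression
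built with $+$, $-$, $\cdot$ from elements of $k$ and monomials $z^\ell$, where
$\ell$ is an affine form in the parameters with integer coefficients. Terms are
written out in full, with integers in binary. An assignment of the parameters
turns each term into an element of $k[z^\pm]$.

A \emph{parametric system} consists of finitely many affine equations in the
parameters and finitely many congruences
\begin{equation}\label{eq:cong}
\sum_j A_{ij}f_j\equiv B_i\pmod{H_i},
\end{equation}
where $A_{ij},B_i,H_i$ are terms. A solution assigns integers to the parameters
and elements of $k[z^\pm]$ to the unknowns $f_j$. The system \emph{defines} the
projection of its solution set to a chosen tuple of parameters. It is
\emph{proper} if no modulus $H_i$ becomes $0$ at an integer solution of the affine
equations.

Relations defined by proper systems are closed under conjunction and projection.
A congruence between parameters modulo a fixed integer is an affine equation with
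one extra parameter. For affine forms $u,w$ the condition $u\mid w$ is expressed by
$z^w-1\equiv0\pmod{z^u-1}$. This is proper when the affine equations exclude
$u=0$, for instance when they imply $u\equiv1\pmod p$.

The first translation is standard, compare \cite{KLM,Dong}.

\begin{proposition}\label{pr:systems}
A parametric system can be translated in polynomial time into a system over $L_p$
that is solvable if and only if the given system is. A parameter $n$ is
represented by a variable with value $t^n$.
\end{proposition}

\begin{proof}
Represent each parameter by a variable that commutes with $t$. For an affine form
$\ell$, the element $t^\ell$ is defined by polynomially many equations, using
repeated squaring. This handles the affine equations.

Fix a basis of $k$ over $\F_p$, and represent an element of $k[z^\pm]$ by $r_1r_2$
variables that commute with $a$. Addition and multiplication by an element of $k$
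are then given by fixed words. By \eqref{eq:group}, multiplication by $z^\ell$ is
conjugation by $t^\ell$. The rules $(A\pm A')f=Af\pm A'f$ and $(AA')f=A(A'f)$
express the relation $g=Af$ with a bounded number of new variables for each
subterm of $A$. Finally, replace \eqref{eq:cong} by
$\sum_jA_{ij}f_j+H_ih_i=B_i\cdot1$, where $h_i$ is a new unknown.
\end{proof}

\begin{proposition}\label{pr:single}
A proper parametric system of size $\sigma$ can be translated in time
$2^{\sigma^{O(1)}}$ into a single equation over $L_p$ that is solvable if and only
if the given system is.
\end{proposition}

\begin{proof}
Solve the affine equations over $\Z$, which takes polynomial time. If they have no
solution, output $a=1$. Otherwise substitute the general solution, so that the
parameters $\bar n$ range freely over some $\Z^s$.

Introduce the unknowns $h_i$ as above, expand all terms, and pass to coordinates
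over $\F_p$. We obtain a linear system $M\bar f=\bar b$ over $R$ whose entries are
$\F_p$-linear combinations of monomials $z^\ell$. The columns of the $h_i$ form a
square block diagonal matrix, whose blocks are the multiplications by $H_i\ne0$.
Hence $M$ has full row rank for every $\bar n$.

Let $A_1,\dots,A_u$ be the maximal minors of $M$, and let $C_0,\dots,C_{v-1}$ be
those of $(M\mid\bar b)$. Fix $\bar n$ and put $g=\gcd(A_1,\dots,A_u)\ne0$. By the
Smith normal form over the principal ideal domain $R$, the linear system is
solvable if and only if $g$ divides every $C_i$. Let $Q$ be the least power of $p$
with $Q\ge v$, and put $C=\sum_i z^iC_i^Q$. The elements $1,z,\dots,z^{Q-1}$ form a
basis of $\F_p(z)$ over $\F_p(z^Q)$, and also of $R$ over $\F_p[z^{\pm Q}]$. So
$C/g^Q=\sum_iz^i(C_i/g)^Q$ lies in $R$ if and only if every $C_i/g$ does. Since
$g^Q=\gcd(A_1^Q,\dots,A_u^Q)$, solvability is equivalent to
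\begin{equation}\label{eq:ideal}
C\in A_1^QR+\dots+A_u^QR.
\end{equation}

Take variables $y_1,\dots,y_s$. For $\ell=\ell_0+\sum\ell_in_i$ put
$y^\ell=t^{\ell_0}y_1^{\ell_1}\cdots y_s^{\ell_s}$. For a word $h$ and a sum
$A=\sum c_\ell z^\ell$ put $h^A=\prod(h^{c_\ell})^{y^\ell}$. By \eqref{eq:group},
the equation
$$[x_1,t]^{A_1^Q}\cdots[x_u,t]^{A_u^Q}=[a,t]^{C}$$
has a solution in which the $y_i$ have first coordinates $\bar n$ if and only if
\eqref{eq:ideal} holds for $\bar n$.

The matrix has polynomial dimensions. So the number of minors, the number of
monomials in each minor, and all exponents are at most $2^{\sigma^{O(1)}}$. Raising
to the power $Q$ only multiplies the exponents by $Q$. This gives the time bound.
\end{proof}

\section{Short definitions of large powers of $p$}\label{se:constants}

We have no order relation, and we use the following substitute. For a tuple of
integers $\bar u$, write $w\succ\bar u$ if there is an integer $v$ such that
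$$v\equiv w\equiv1\pmod p,\qquad 4p+1\mid v,\qquad 4pu_i+1\mid v\ \text{ for all }i,
\qquad v\mid w,\qquad v+p\mid w.$$
All divisors here are $1$ modulo $p$, so this is a proper system.

\begin{lemma}\label{le:large}
For every $\bar u$ there is $w\succ\bar u$. Every such $w$ satisfies
$|w|\ge6p^2U^2$, where $U=\max(1,|u_1|,|u_2|,\dots)$.
\end{lemma}

\begin{proof}
For existence take $v=(4p+1)\prod(4pu_i+1)$ and $w=v(v+p)$. In general $v$ and $w$
are nonzero, $|v|\ge4pU-1\ge3pU$, and $|v+p|\ge2pU$. The numbers $v$ and $v+p$ are
coprime, so their product divides $w$.
\end{proof}

\begin{proposition}\label{pr:pin}
Given $i\ge0$ in binary, one can construct in polynomial time a proper system that
defines the relation $y=p^ix$. In particular, a parameter can be forced to equal
$p^i$.
\end{proposition}

\begin{proof}
The conditions $h_1\succ1$ and $h_{l+1}\succ h_l$ can be satisfied, and they imply
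$|h_l|\ge p^{2^l}$. So a chain of length $O(\log(i+2))$ provides a parameter $h$
with $|h|\ge p^i$.

Let $1\le c\le|h|$. We claim that $y_1=cx_1$ and $y_2=cx_2$ if and only if there
are $x_0,y_0$ and $w\succ(h,x_1,x_2,y_1,y_2)$ with
$$y_0=cx_0,\qquad (x_0,y_0)\equiv(x_1,y_1)\pmod w,\qquad
(x_0,y_0)\equiv(x_2,y_2)\pmod{w+p}.$$
If the two equalities hold, choose any such $w$ and find $x_0$ by the Chinese
remainder theorem. Conversely, the displayed conditions give $w\mid y_1-cx_1$ and
$w+p\mid y_2-cx_2$. In the notation of Lemma \ref{le:large} we have
$|y_j-cx_j|\le2U^2<|w|-p$, so both differences vanish.

For $\varepsilon\in\{0,1\}$, the relation $y=p^{2l+\varepsilon}x$ is a projection of
$x'=p^lx$, $x''=p^lx'$, $y=p^\varepsilon x''$. By the claim, it is defined by
\emph{one} copy of the system for $p^l$ and a bounded number of further proper
conditions. Recursion on the binary digits of $i$ finishes the proof.
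\end{proof}

\section{Universal statements about points}\label{se:pairs}

\subsection{One point}

Let $\Phi$ be a Boolean formula whose atoms are $A=0$ for terms $A$. Once the
parameters are assigned, $\Phi$ is true or false at each $z=\zeta\in\Omega^*$.

\begin{lemma}\label{le:one}
The condition ``$N\equiv1\pmod p$ and $\Phi$ holds at every $\zeta\in\mu_N$'' is
defined by a proper system that can be constructed in polynomial time.
\end{lemma}

\begin{proof}
All congruences below are modulo $z^N-1$. As $p\nmid N$, the ring
$k[z^\pm]/(z^N-1)$ is a product of fields, one for each orbit of
$\mathrm{Gal}(\Omega/k)$ on $\mu_N$. The truth value of a subformula $\Psi$ is
constant on each orbit. Let $\epsilon_\Psi$ be the idempotent that is $1$ exactly
on the orbits where $\Psi$ holds.

We express $g\equiv\epsilon_\Psi f$ by induction on $\Psi$. For an atom $A=0$ use
$Ag\equiv0$ and $f-g\equiv Ah$ with a new unknown $h$. In a field factor where
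$A\ne0$ these say $g=0$, and in a factor where $A=0$ they say $g=f$. For the
connectives use $\epsilon_{\neg\Psi}f=f-\epsilon_\Psi f$ and
$\epsilon_{\Psi\wedge\Psi'}f=\epsilon_\Psi(\epsilon_{\Psi'}f)$. Each subformula is
used once. Finally, require $\epsilon_\Phi\cdot1\equiv1$.
\end{proof}

\subsection{Two points}

A \emph{two-point formula} $\Phi(x_1,x_2)$ is defined in the same way, except that
its terms are built from elements of $k$ and monomials $x_1^\ell$ and $x_2^\ell$.
Let $P_1,D_1,P_2,D_2$ be ordinary terms. Call an assignment of the parameters
\emph{admissible} if
\begin{itemize}
\item $P_j=D_jP_j^0\ne0$, where $P_j^0$ is squarefree and coprime to $D_j$, and
\item the set $X_j$ of roots of $P_j^0$ in $\Omega^*$ lies in $\mu_{N_j}$, for some
positive integers $N_1,N_2$ such that $N_1,N_2,p$ are pairwise coprime.
\end{itemize}

\begin{proposition}\label{pr:pairs}
Given $\Phi,P_j,D_j$, one can construct in polynomial time a parametric system with
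the following property. An admissible assignment extends to a solution if and only
if $\Phi(x_1,x_2)$ holds for all $(x_1,x_2)\in X_1\times X_2$. The moduli of the
system are $P_1$, $P_2$ and $z^N-1$, where $N$ is a new parameter constrained by
$N\equiv1\pmod p$.
\end{proposition}

\begin{proof}
For each form $\ell$ that occurs as an exponent in $\Phi$, $P_j$ or $D_j$, introduce
parameters $e_{1,\ell}$ and $e_{2,\ell}$. For $j=1,2$ impose
$$D_j(z^N-1)\equiv D_j(z^{e_{j,\ell}}-z^\ell)\equiv D_j(z^{e_{3-j,\ell}}-1)\equiv0
\pmod{P_j}.$$
For an admissible assignment these congruences say exactly that
\begin{equation}\label{eq:idem}
x^N=1,\qquad x^{e_{j,\ell}}=x^\ell,\qquad x^{e_{3-j,\ell}}=1
\qquad\text{for all }x\in X_j.
\end{equation}
Let $\Psi(x_1,x_2)$ be the formula ``if $P_j(x_j)=0$ and $D_j(x_j)\ne0$ for
$j=1,2$, then $\Phi(x_1,x_2)$''. Its hypothesis means $(x_1,x_2)\in X_1\times X_2$.
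Obtain $\Psi'$ from $\Psi$ by replacing every $x_j^\ell$ with $z^{e_{j,\ell}}$, and
use Lemma \ref{le:one} to require $\Psi'$ on $\mu_N$.

Suppose that there is a solution, and let $x_j\in X_j$. By \eqref{eq:idem} the
point $\zeta=x_1x_2$ lies in $\mu_N$ and satisfies $\zeta^{e_{j,\ell}}=x_j^\ell$.
Hence $\Psi(x_1,x_2)$ holds, and so does $\Phi(x_1,x_2)$.

Conversely, suppose that $\Phi$ holds on $X_1\times X_2$. Then $\Psi$ holds on all
of $\Omega^*\times\Omega^*$. Replacing $N_j$ by $N_j^{p-1}$, we may assume that
$N_j\equiv1\pmod p$. Put $N=N_1N_2$, and choose $e_{j,\ell}$ congruent to $\ell$
modulo $N_j$ and to $0$ modulo $N_{3-j}$. Then \eqref{eq:idem} holds. Every
$\zeta\in\mu_N$ is a product $\zeta_1\zeta_2$ with $\zeta_j\in\mu_{N_j}$, and
$\Psi'$ at $\zeta$ is the statement $\Psi(\zeta_1,\zeta_2)$.
\end{proof}

\section{Independent labels on Kummer points}\label{se:kummer}

\subsection{Cells and supports}

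Let $s\ge1$. By Chebyshev's estimates there is $B\ge r_2$, polynomially bounded in
$s$, such that the interval $(B,2B)$ contains distinct primes $d_0,\dots,d_s$. They
can be found in time polynomial in $s$. Put
$$d=d_0d_1\cdots d_s\qquad\text{and}\qquad q=p^d.$$

\begin{lemma}\label{le:coprime}
$\gcd(q-1,\ d\,r_1r_2)=1$.
\end{lemma}

\begin{proof}
Let $\pi$ be one of the primes $d_b$ or $r_j$. Then $\pi-1$ is even and less than
$2B$, so its prime factors are less than $B$, and $\gcd(\pi-1,d)=1$. Hence
$p^d\equiv1\pmod\pi$ would imply $p\equiv1\pmod\pi$. This is impossible because
$\pi>p$.
\end{proof}

A \emph{cell} is a subset $T\subseteq\{0,\dots,s\}$. Put $d_T=\prod_{b\in T}d_b$. Let
$G_T$ be the product of the Sylow $\pi$-subgroups of $\F_q^*$ over the primes $\pi$
modulo which $p$ has order $d_T$. Then
$$\F_q^*=\prod_TG_T,$$
and the factors have pairwise coprime orders. By Zsigmondy's theorem \cite{Zs},
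every odd $e>1$ is the order of $p$ modulo some prime. Hence $G_T\ne1$ for
$T\ne\varnothing$. The \emph{support} $\supp(\gamma)$ of $\gamma\in\F_q^*$ is the set
of cells in which $\gamma$ has a nontrivial component.

For $0\le b\le s$ let $\sigma_b(\gamma)=\gamma^{p^{d/d_b}}$, an automorphism of
$\F_q$ of order $d_b$. Define two endomorphisms of $\F_q^*$ by
$$\partial_b\gamma=\sigma_b(\gamma)/\gamma\qquad\text{and}\qquad
\nu_b\gamma=\prod_{i=0}^{d_b-1}\sigma_b^i(\gamma).$$

\begin{lemma}\label{le:support}
For every $\gamma\in\F_q^*$ and every $b$,
$$\supp(\partial_b\gamma)=\{T\in\supp(\gamma):b\in T\},\qquad
\supp(\nu_b\gamma)=\{T\in\supp(\gamma):b\notin T\}.$$
Consequently, $\supp(\gamma)$ consists of one cell if and only if $\gamma\ne1$ and,
for every $b$, $\partial_b\gamma=1$ or $\nu_b\gamma=1$. That cell is then
$\{b:\partial_b\gamma\ne1\}$.
\end{lemma}

\begin{proof}
Both maps preserve every $G_T$. If $b\notin T$, then $\sigma_b$ is the identity on
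$G_T$. So $\partial_b$ is trivial there, and $\nu_b$ is the $d_b$th power map, which
is injective by Lemma \ref{le:coprime}. If $b\in T$, then $\sigma_b$ fixes no element
of prime order in $G_T$, so $\partial_b$ is injective there. Since
$\partial_b\nu_b$ is trivial, $\nu_b$ is trivial on $G_T$.
\end{proof}

\subsection{Labels}

Let $Y=\mu_{(q-1)^2}$. The map $\gamma(y)=y^{q-1}$ sends $Y$ onto $\F_q^*$, and
\begin{equation}\label{eq:kummer}
y^{q^i}=\gamma(y)^i\,y\qquad(y\in Y,\ i\ge0).
\end{equation}
So $Y$ lies in the field $E=\F_{q^{q-1}}$. By Lemma \ref{le:coprime}, the degree
$[E:\F_p]=d(q-1)$ is coprime to $r_1r_2$. Thus Lemma \ref{le:mobius} applies to $E$,
and $k\cap E=\F_p$.

\begin{proposition}\label{pr:labels}
For every family $\mathcal S$ of sets of cells there is an integer $m$ such that,
for all $y\in Y$ and $j=1,2$,
$$M_j(y)^m=1\quad\Longleftrightarrow\quad
\supp(\gamma(y))\subseteq S\ \text{ for some }S\in\mathcal S.$$
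\end{proposition}

\begin{proof}
Let $r=r_1r_2$ and $K=k\F_q=\F_{q^r}$. For a set of cells $S$, let $F_S$ be the
extension of $K$ of degree $\prod_{T\in S}|G_T|$. All these fields lie in the
extension $F$ of $K$ of degree $q-1$. Let $m$ be the order of the subgroup of $F^*$
generated by the groups $F_S^*$ with $S\in\mathcal S$. This subgroup is $\mu_m$.

Fix $y$ and $j$, and put $\gamma=\gamma(y)$, $S_0=\supp(\gamma)$, $\tau=\tau_j$. The
generator $\rho:\xi\mapsto\xi^{q^r}$ of $\mathrm{Gal}(F/K)$ sends $y$ to $\gamma^ry$,
by \eqref{eq:kummer}. Since $r$ is coprime to $q-1$, the degree $[K(y):K]$ equals the
order of $\gamma$. If $S_0\subseteq S\in\mathcal S$, it follows that $y\in F_S$, and
hence $M_j(y)\in\mu_m$.

Suppose now that $S_0$ is contained in no member of $\mathcal S$. For $T\in S_0$ put
$\rho_T=\rho^{(q-1)/|G_T|}$. It fixes $F_S$ pointwise whenever $T\notin S$. Moreover,
$\rho_T(y)=\eta_Ty$, where $\eta_T=\gamma^{r(q-1)/|G_T|}$ is a nontrivial element of
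$G_T$. Let $\Delta$ be the composition, over $T\in S_0$, of the commuting
endomorphisms $\xi\mapsto\rho_T(\xi)/\xi$ of $F^*$. Then $\Delta$ is trivial on
$F_S^*$ for every $S\in\mathcal S$, and hence on $\mu_m$. It remains to show that
$\Delta(M_j(y))\ne1$.

For $U\subseteq S_0$ put $\eta_U=\prod_{T\in U}\eta_T$. Then $\Delta(M_j(y))=\theta(y)$,
where
$$\theta(Z)=\prod_{U\subseteq S_0}
\left(\frac{Z+\tau^p/\eta_U}{Z+\tau/\eta_U}\right)^{(-1)^{|S_0\setminus U|}}\in K(Z).$$
The elements $\eta_U\in\F_q^*$ are distinct, because they have distinct supports. Also
$\tau^{p-1}\notin\F_q$. Otherwise $\tau^{p-1}\in k\cap\F_q=\F_p$, and the degree of
$\tau$ would divide $p-1$. So all linear factors in $\theta$ are distinct, and
$\theta$ is a quotient of two different monic polynomials of degree $2^{|S_0|}$. If
$\theta(y)=1$, then $y$ is a root of their difference, so $[K(y):K]<2^{|S_0|}$. But
the order of $\gamma$ is the product of the orders of its $|S_0|$ nontrivial
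components, and is at least $2^{|S_0|}$. This is a contradiction.
\end{proof}

\section{The Diophantine problem is $\NNEXP$-hard}\label{se:hard}

\subsection{Tilings and colourings}

The following problem is $\NNEXP$-complete. This is the usual encoding of
computations by tilings, see \cite{vEB} and \cite[Section 6.1]{BGG}.

\problem{\textsc{Doubly exponential tiling}.}
{A finite set $\Theta$, relations $V_1,V_2\subseteq\Theta^2$, a tile
$\theta_0\in\Theta$, and $n$ in unary.}
{With $\lambda=2^n$, is there a map $\{0,\dots,2^\lambda-1\}^2\to\Theta$ that sends
$(0,0)$ to $\theta_0$, such that any two tiles consecutive in the $j$th coordinate
form a pair in $V_j$?}

A \emph{node} is a pair $\omega=(\omega_1,\omega_2)$ of binary words of length at most
$\lambda$. The \emph{root} is the pair of empty words. If $|\omega_j|<\lambda$, the
\emph{$(j,b)$-child} of $\omega$ is obtained by appending the bit $b$ to $\omega_j$. A
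\emph{colour} is a tuple $\kappa=(c,e_1,e_2,f_1,f_2,g_1,g_2)\in\Theta^7$. A colouring
of the nodes is \emph{correct} if the root has $c=\theta_0$ and the following holds
whenever $\omega$ has colour $\kappa$ and its $(j,b)$-child $\omega'$ has colour
$\kappa'$:
\begin{equation}\label{eq:child}
(f_j,g_j)\in V_j,\qquad
(c',e_j')=\begin{cases}(c,f_j)&\text{if }b=0,\\(g_j,e_j)&\text{if }b=1,\end{cases}
\qquad e_j'=c'\ \text{ if }|\omega_j'|=\lambda.
\end{equation}

\begin{lemma}\label{le:colour}
A tiling exists if and only if a correct colouring exists.
\end{lemma}

\begin{proof}
Write coordinates with $\lambda$ binary digits, and let $0^*$ and $1^*$ denote padding
to length $\lambda$. Given a tiling and a node $\omega$, let $c,e_1,f_1,g_1$ be the
tiles with second coordinate $\omega_20^*$ and first coordinates $\omega_10^*$,
$\omega_11^*$, $\omega_101^*$, $\omega_110^*$ respectively. The last two are arbitrary
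if $|\omega_1|=\lambda$. Define $e_2,f_2,g_2$ symmetrically. This colouring is correct.

Conversely, given a correct colouring, place at each position the tile $c$ of the
corresponding node. Passing from the root to children with $b=0$ shows that $(0,0)$
gets $\theta_0$. Two positions consecutive in the first coordinate have the form
$(\omega_101^*,\omega_2)$ and $(\omega_110^*,\omega_2)$. By \eqref{eq:child} their
tiles are the entries $f_1$ and $g_1$ of the colour of $(\omega_1,\omega_2)$, and these
form a pair in $V_1$. The second coordinate is symmetric.
\end{proof}

\subsection{Encoding nodes by supports}

Apply Section \ref{se:kummer} with $s=2n+3$, and view cells as bit strings. We use two
kinds of nonempty cells. The \emph{state cell} $\st(l_1,l_2)$, for
$0\le l_1,l_2\le\lambda$, contains $0$ and records $l_1,l_2$ in binary in the other
positions. The \emph{letter cell} $\lt(j,l,b)$, for $j\in\{1,2\}$, $0\le l<\lambda$ and
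$b\in\{0,1\}$, omits $0$, contains $1$, and records $j,l,b$ in the other positions.
Numbering the letters of a word from $0$, put
$$S(\omega)=\{\st(|\omega_1|,|\omega_2|)\}\cup
\{\lt(j,l,b):\text{the $l$th letter of $\omega_j$ is $b$}\}.$$
The state cell determines $|S(\omega)|$. Hence distinct nodes give sets that are
incomparable under inclusion.

Introduce a parameter $m_*$ and a parameter $m_\kappa$ for each colour $\kappa$. Say
that $x\in\Omega^*$ \emph{has colour} $\kappa$ if $x^{m_\kappa}=1$ and $x^{m_*}\ne1$.
For $y_1,y_2\in Y$ put $x_j=M_j(y_j)$ and $\gamma_j=\gamma(y_j)$, and consider the
following conditions.
\begin{itemize}
\item[(C1)] The point $x_1$ has at most one colour. If $\gamma_1=\gamma_2$, then $x_1$
and $x_2$ have the same set of colours.
\item[(C2)] If $\supp(\gamma_1)=\{\st(0,0)\}$, then $x_1$ has a colour with
$c=\theta_0$.
\item[(C3)] Suppose that $x_1$ has colour $\kappa$ and that
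\begin{gather*}
\supp(\partial_0\gamma_1)=\{\st(l_1,l_2)\},\qquad
\supp(\partial_0\gamma_2)=\{\st(l_1',l_2')\},\\
\supp(\nu_0(\gamma_2/\gamma_1))=\{\lt(j,l_j,b)\},
\end{gather*}
where $l_j'=l_j+1$ and $l_{3-j}'=l_{3-j}$. Then $x_2$ has a colour $\kappa'$ that
satisfies \eqref{eq:child}, with $l_j'$ in place of $|\omega_j'|$.
\end{itemize}

\begin{proposition}\label{pr:encode}
A correct colouring exists if and only if there are integers $m_*,m_\kappa$ for which
{\rm(C1)--(C3)} hold for all $y_1,y_2\in Y$.
\end{proposition}

\begin{proof}
Suppose that such integers exist. Choose $\xi_T\in G_T\setminus\{1\}$ for every
nonempty cell $T$. For each node $\omega$ choose $y_\omega\in Y$ with
$\gamma(y_\omega)=\prod_{T\in S(\omega)}\xi_T$. By (C1), the points $M_1(y_\omega)$ and
$M_2(y_\omega)$ have the same set of colours, and this set has at most one element. If
$\omega'$ is a child of $\omega$, then Lemma \ref{le:support} shows that
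$(y_\omega,y_{\omega'})$ satisfies the support conditions in (C3). By (C2), (C3) and
induction, every node receives exactly one colour, and the resulting colouring is
correct.

Conversely, take a correct colouring. Use Proposition \ref{pr:labels} to choose
$m_\kappa$ for the family of sets $S(\omega)$ with $\omega$ of colour $\kappa$, and
$m_*$ for the family of all proper subsets of the sets $S(\omega)$. Since the
$S(\omega)$ are incomparable, a point $M_j(y)$ has colour $\kappa$ if and only if
$\supp(\gamma(y))=S(\omega)$ for a node $\omega$ of colour $\kappa$. This gives (C1)
and (C2).

Assume the hypotheses of (C3). Then $\supp(\gamma_1)=S(\omega)$ for a node $\omega$ of
colour $\kappa$, whose words have lengths $l_1,l_2$. By Lemma \ref{le:support}, the
only cell of $\supp(\gamma_2)$ that contains $0$ is $\st(l_1',l_2')$. By the same lemma,
among the cells that omit $0$, the components of $\gamma_1$ and $\gamma_2$ differ
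exactly at $\lt(j,l_j,b)$. That cell is not in $S(\omega)$. Hence
$\supp(\gamma_2)=S(\omega')$, where $\omega'$ is the $(j,b)$-child of $\omega$, and (C3)
follows from \eqref{eq:child}.
\end{proof}

\subsection{The lower bounds}

\begin{proposition}\label{pr:reduction}
Given an instance of the tiling problem, one can construct in polynomial time a proper
parametric system that is solvable if and only if a tiling exists.
\end{proposition}

\begin{proof}
We first write (C1)--(C3) as a two-point formula. Let $\xi$ range over the elements
$\gamma_1$, $\gamma_2/\gamma_1$, $\partial_0\gamma_1$, $\partial_0\gamma_2$ and
$\nu_0(\gamma_2/\gamma_1)$. By Lemma \ref{le:support}, the conditions are Boolean
combinations of the statements
$$x_j^{m_*}=1,\qquad x_j^{m_\kappa}=1,\qquad \xi=1,\qquad
\partial_b\xi=1,\qquad \nu_b\xi=1.$$
The statements $\partial_b\xi\ne1$ give the bits of the cells in (C2) and (C3).
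Equality and successor of binary numbers have Boolean formulas of polynomial size, and
there are $|\Theta|^7$ colours. So the whole Boolean formula has polynomial size.

Since $\gamma_j=y_j^{p^d}/y_j$, each of $\xi$, $\partial_b\xi$, $\nu_b\xi$ is a product
of $O(B^2)$ factors $(y_j^{p^i})^{\pm1}$ with $i\le3d$. Polynomially many values of $i$
occur, each of polynomial binary length. For each of them, and for $i=d$ and $i=2d$,
use Proposition \ref{pr:pin} to introduce a parameter equal to $p^i$. Substitute
\eqref{eq:frob} and clear denominators, noting that $\alpha_j$ and $\beta$ do not
vanish on $M_j(Y)$. The constants $\tau_j^{p^i}$ depend only on $i$ modulo $r_j$. We
obtain a two-point formula $\Phi$ of polynomial size that is equivalent to (C1)--(C3)
on $M_1(Y)\times M_2(Y)$.

Next put
$$D_j=(\alpha_j\beta)^{2q},\qquad
P_j=\alpha_j^{q^2+1}\beta^{2q}-\beta^{q^2+1}\alpha_j^{2q}
=D_j\bigl(\alpha_j^{(q-1)^2}-\beta^{(q-1)^2}\bigr).$$
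The $q$th and $q^2$th powers of $\alpha_j$ and $\beta$ are binomials. So $D_j$ and $P_j$
are given by terms of bounded size in the parameters for $q$ and $q^2$. By Lemma
\ref{le:mobius}, $X_j=M_j(Y)$ lies in $\mu_{N_j}$, where $N_j=(|E|^{r_j}-1)/(|E|-1)$. A
common prime divisor of $N_1$ and $N_2$ would divide
$\gcd(|E|^{r_1}-1,|E|^{r_2}-1)=|E|-1$, and hence both $r_1$ and $r_2$. So every
assignment that gives the parameters for the $p^i$ their intended values is
admissible. Add the system of Proposition \ref{pr:pairs}. By Lemma \ref{le:colour} and
Proposition \ref{pr:encode}, the result is solvable if and only if a tiling exists.

It remains to make the moduli $P_j$ proper. Choose $y_0\in k$ outside
$\F_p\cup\{-\tau_j,-\tau_j^p\}$, and put $z_0=M_j(y_0)\in k^*$. Since $k\cap E=\F_p$, we
have $y_0\notin Y\cup\{0\}$, so $P_j(z_0)\ne0$ for the intended parameters. The value
of the term $P_j$ at $z_0$ depends only on the residues modulo $|k|-1$ of the
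parameters for $q$ and $q^2$. Add affine equations that prescribe these two residues.
\end{proof}

Propositions \ref{pr:reduction} and \ref{pr:systems} together give the main result.

\begin{theorem}\label{th:main}
For every prime $p$, the problem $\DP(L_p)$ is $\NNEXP$-hard.
\end{theorem}

By the nondeterministic time hierarchy theorem \cite{SFM}, this has the following
consequence.

\begin{corollary}
There is $\varepsilon>0$ such that $\DP(L_p)\notin\mathrm{NTIME}(2^{2^{n^\varepsilon}})$.
\end{corollary}

\begin{theorem}\label{th:single}
For every prime $p$, the problem $\DP_{\mathrm{single}}(L_p)$ is not in $\NP$.
\end{theorem}

\begin{proof}
Propositions \ref{pr:reduction} and \ref{pr:single} reduce the tiling problem to
$\DP_{\mathrm{single}}(L_p)$ in exponential time. If the latter were in $\NP$, we would
have $\NNEXP=\NEXP$, contrary to \cite{SFM}.
\end{proof}

\section{Powers of $p$ and undecidability}\label{se:undec}

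The construction above uses powers of $p$ that are fixed in advance. We now show that
an unbounded supply of them gives undecidability.

\subsection{Defining multiplication}

\begin{proposition}\label{pr:mult}
Let $W$ be an infinite set of powers of $p$. The relation $m=nn'$ is defined by a proper
parametric system together with finitely many conditions of the form $w\in W$.
\end{proposition}

\begin{proof}
Write $r=r_1$, $\tau=\tau_1$, $\alpha=\alpha_1$ and $e=r(r-1)\ge6$. Call $q$ \emph{good}
if $q=p^i$ with $i>1$ and $i\equiv1\pmod e$. The good numbers are defined by
$$q\mid w\ \text{ for some }w\in W,\qquad p^2\mid q,\qquad q\equiv p\pmod{p^e-1}.$$
Indeed, the first condition says that $q=\pm p^i$. The last excludes the minus sign,
because $0<p^{i'}+p<p^e-1$ for $0\le i'<e$. It also excludes $q=0$, so the divisibility
is proper.

Write $q\gg\bar u$ if $q$ is good and $w'\mid q-p$ for some $w'\succ\bar u$. Such a $q$
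exists for every $\bar u$, because $w'$ is coprime to $p$. By Lemma \ref{le:large}, it
satisfies $q>6p^2U^2$.

\emph{Step 1: the relation $m=qn$ for good $q$.} Take $Q\gg(q,m,n)$. Since $Q$ is good,
$\tau^Q=\tau^p$, the prime $r$ does not divide $[\F_Q:\F_p]$, and
$Q\equiv p\not\equiv1\pmod r$. Put $P_1=z^{Q-1}-1$, $D_1=1$, $D_2=\alpha\beta$, and
$$P_2=(\tau-\tau^p)z^{Q+1}+(\tau^{p^2}-\tau)z+(\tau^p-\tau^{p^2})
=\alpha\beta\,(\alpha^{Q-1}-\beta^{Q-1}).$$
By Lemma \ref{le:mobius} the assignment is admissible, with $X_1=\F_Q^*$ and
$X_2=M_1(\F_Q^*)$. Both moduli are proper: $Q\ne1$ because $p^2\mid Q$, and the three
coefficients of $P_2$ are nonzero while its three exponents are never all equal. Apply
Proposition \ref{pr:pairs} to the formula
$$\alpha(x_2)=x_1^n\,\beta(x_2)\ \Longrightarrow\
\tau^{p^2}-\tau^px_2^q=x_1^m\,(x_2^q-1).$$
For $x_2=M_1(y)$ this says, by \eqref{eq:frob}, that $y=x_1^n$ implies $y^q=x_1^m$. So it
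holds on $X_1\times X_2$ if and only if $Q-1\mid qn-m$. Since $|qn-m|\le2U^2<Q-1$, this
is equivalent to $m=qn$.

\emph{Step 2: the relation $m=nn'$.} Take $q\gg(m,n,n')$, obtain a parameter equal to
$qn$ from Step 1, and require
$$pn'+1-q\ \mid\ qn-pm-n.$$
The divisor is $1$ modulo $p$, so this is proper. Modulo the divisor, the right-hand
side equals $p(nn'-m)$. As $|p(nn'-m)|\le2pU^2<|pn'+1-q|$, the condition holds exactly
when $m=nn'$.
\end{proof}

\begin{theorem}\label{th:criterion}
The set $\{(t^n,t^{n'},t^{nn'}):n,n'\in\Z\}$ is Diophantine in $L_p$ if and only if
$\{t^w:w\in W\}$ is Diophantine for some infinite set $W$ of powers of $p$. In that case
$\DP(L_p)$ is undecidable.
\end{theorem}

\begin{proof}
The ``if'' part follows from Propositions \ref{pr:mult} and \ref{pr:systems}. By the
Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, every recursively enumerable
subset of $\Z$ is Diophantine in the ring $\Z$. This gives the converse and the last
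assertion.
\end{proof}

\subsection{A finiteness hypothesis}

Let $\mathcal G\subset\F_p[z]$ be a finite set that contains no power of $z$. Call
$n\in\Z$ a \emph{$\mathcal G$-pseudopower} if for every $g\in\mathcal G$ there is
$m_g\in\Z$ such that
\begin{equation}\label{eq:pseudo}
z^{m_g}\equiv g(g(z))\pmod{z^n-g(z)}.
\end{equation}
Every power $n$ of $p$ is a pseudopower, because
$z^{n^2}\equiv g(z)^n=g(z^n)\equiv g(g(z))$. Consider the following statement.
\begin{itemize}
\item[(P)] For some $\mathcal G$, all but finitely many $\mathcal G$-pseudopowers are
powers of $p$.
\end{itemize}
We have no proof of (P), only a heuristic reason to expect it. For typical $g$, the
element $g(g(z))$ should fail to be a power of $z$ modulo a positive proportion of the
irreducible polynomials. A random polynomial of degree $n$ avoids all those factors with
probability about $n^{-c}$ for some $c>0$. If the moduli in \eqref{eq:pseudo} behave like
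independent random polynomials when $n$ is not a power of $p$, then for large
$\mathcal G$ the expected number of exceptions is finite.

\begin{theorem}\label{th:conditional}
If {\rm(P)} holds, then $\DP_{\mathrm{single}}(L_p)$ is undecidable.
\end{theorem}

\begin{proof}
Choose $i$ so that $p^i$ exceeds the absolute value of every exception in (P). Let $W$
be the set of $\mathcal G$-pseudopowers $w$ with $p^i\mid w$ and $w\equiv1\pmod{p^2-1}$.
Such $w$ are nonzero, so $W$ consists of powers of $p$, and $W$ is infinite. The moduli
in \eqref{eq:pseudo} never vanish, so $W$ is defined by a proper system. By Proposition
\ref{pr:mult}, so is multiplication. Hence Hilbert's tenth problem reduces to solvability
of proper parametric systems, and by Proposition \ref{pr:single} to
$\DP_{\mathrm{single}}(L_p)$.
\end{proof}

\end{document}
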